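\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Oe}{\Omega_\varepsilon}
\renewcommand{\rho}{\varrho}
\newcommand{\re}{\varrho_\varepsilon}
\newcommand{\ue}{\mathbf{u}_\varepsilon}
\newcommand{\uz}{\mathbf{u}_0}
\newcommand{\Ve}{\mathbf{V}_\varepsilon}
\newcommand{\U}{\mathbf{U}}
\newcommand{\T}{\mathcal{T}_\varepsilon}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\tr}{\tilde\varrho}
\newcommand{\tP}{\tilde P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
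\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Homogenization of the compressible Navier--Stokes equations\\ with a van der Waals pressure: Darcy's law for coexisting phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the compressible Navier--Stokes equations with a non-monotone pressure of van der Waals type in a periodic porous medium whose obstacles have the size of the period. For such a fluid the densities are not compact, and the porous medium equation changes type. We prove that the pressures nevertheless converge strongly, for arbitrary data of bounded energy. The limit is a Darcy system for vapour, liquid and a spinodal phase at a common pressure, in which phase change between the spinodal pressures is controlled by a dissipation defect. The main step is an estimate, of the order of the period, for the oscillations of the unfolded pressure. We also prove that slightly superheated liquid and slightly supersaturated vapour persist in the limit. Hence the macroscopic flow does not follow Maxwell's construction, and no evolution law for the mean density alone can describe it.
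\end{abstract}

\section{Introduction}

Darcy's law describes slow viscous flow through a fine solid matrix. For incompressible fluids it was derived from the equations in the pores by Tartar \cite{Tartar}, and Allaire \cite{Allaire90} determined how the limit depends on the size of the obstacles.

For compressible fluids, with obstacles of the size of the period, the first result is due to Masmoudi \cite{Masmoudi}. He obtained the porous medium equation
\begin{equation}\label{pme}
\vartheta\,\partial_t\rho=\dv\big(\rho K\nabla p(\rho)\big),
\end{equation}
where $\vartheta$ is the porosity and $K$ the permeability. Feireisl, Novotn\'y and Takahashi \cite{FNT} treated heat-conducting fluids, and H\"ofer, Ne\v{c}asov\'a and Oschmann \cite{HNO} proved convergence rates. Recently Gahn, Bhandari, Ne\v{c}asov\'a and Neuss-Radu \cite{GBNN} gave a proof by unfolding for $p(\rho)=a\rho^\gamma$ with $\gamma>\frac95$.

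All these works assume that the pressure increases with the density. This excludes fluids that can evaporate or condense, whose isotherms decrease on the spinodal interval. Global weak solutions for such laws were constructed by Feireisl \cite{Feireisl02}, but \eqref{pme} is backward parabolic in the spinodal interval. Rohde and von Wolff \cite{RvW} homogenized a quasi-static model with a nonlocal capillary term, which restores the compactness of the density. Oschmann and Wendt \cite{OW} studied a relaxed two-phase model in the regime of very tiny holes. To our knowledge, the Darcy limit of the Navier--Stokes system itself with a non-monotone pressure has remained open.

The present paper treats this limit, with inertia and without any regularizing term. We show that the pressure converges strongly, while the density may oscillate between the preimages of the limit pressure. The limit obeys Darcy's law, conservation of mass, an energy inequality and a family of entropy balances. The error terms in these relations are bounded by one measure, which also enters the energy inequality. The system is strong enough to determine smooth single-phase flows, even in a part of the metastable range. The results cover Masmoudi's scaling for all growth exponents $\gamma>\frac32$.

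Our starting point is the idea of \cite{GBNN}. There the oscillation defect measure \cite{Feireisl01} of the unfolded density is controlled by testing the momentum equation with the Bogovskii operator applied to a truncation of the density. We apply this test in each unfolded cell separately, and to a truncation $g(p(\re))$ of the \emph{pressure}. The resulting term has a sign for every pressure law. It shows that $g(p(\re))$ oscillates only by $O(\e)$ within a cell. This rate is what we need, since it bounds the term $g(p(\re))\dv\ue$ in the renormalized continuity equation, although $\dv\ue$ is of order $\e^{-1}$. We thereby obtain compactness in time for a large family of functions of the density.

The use of such a family to prove compactness of a non-monotone function comes from Andrews and Ball \cite{AB}, Novick-Cohen and Pego \cite{NCP} and Plotnikov \cite{Plotnikov}; see also \cite{EP}. These authors study one-dimensional viscoelasticity or scalar pseudo-parabolic equations, and they use non-degeneracy conditions similar to our condition (N). The control of error terms by a dissipation defect, combined with a relative energy, follows \cite{FGSW}.

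\medskip\noindent\textbf{Notations.} We write $\Omega=\R^3/\Z^3$, $Q_T=(0,T)\times\Omega$ and $Y=(0,1)^3$. Functions on the perforated domain are extended by zero. The unfolding operator is
\[
\T f(t,x,y)=f\big(t,\e[x/\e]+\e y\big),\qquad y\in\R^3 .
\]
Weak (strong) two-scale convergence of $f_\e$ means weak (strong) convergence of $\T f_\e$, see \cite{CDG}. Constants $C$ do not depend on $\e$.

\medskip\noindent\textbf{Paper organization.} Section~\ref{s:model} contains the model and the main results. Section~\ref{s:apriori} proves the oscillation estimate and the integrability that follows from it. Section~\ref{s:compact} establishes the strong convergence of the pressure and identifies the two-scale limits. The macroscopic model is derived in Section~\ref{s:macro}, and metastable flows are treated in Section~\ref{s:meta}. Auxiliary results are collected in the appendix.

\section{The microscopic model and the main results}\label{s:model}

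\subsection{Microscopic model}

Let $Y_s$ be a non-empty smooth open set with $\overline{Y_s}\subset Y$, such that $Y_f=Y\setminus\overline{Y_s}$ is connected. Put $\vartheta=|Y_f|$. For $\e^{-1}\in\{4,5,\dots\}$ let $\Oe=\Omega\setminus\bigcup_{j\in\Z^3}\e(\overline{Y_s}+j)$. We consider
\begin{equation}\label{NS}
\begin{aligned}
\partial_t\re+\dv(\re\ue)&=0&&\text{in }(0,T)\times\Oe,\\
\e^\lambda\big(\partial_t(\re\ue)+\dv(\re\ue\otimes\ue)\big)-\e^2\dv\Ss(\nabla\ue)+\nabla p(\re)&=0&&\text{in }(0,T)\times\Oe,\\
\ue&=0&&\text{on }(0,T)\times\partial\Oe,
\end{aligned}
\end{equation}
with initial density $\rho_{\e,0}$ and initial momentum $\mathbf m_{\e,0}$. Here
\[
\Ss(A)=\mu\big(A+A^\top-\tfrac23(\operatorname{tr}A)\mathbb I\big)+\eta(\operatorname{tr}A)\mathbb I,\qquad \mu>0,\ \eta\ge0 .
\]
The value $\lambda=4$ is the scaling of \cite{Masmoudi}. It corresponds to a fluid with coefficients independent of $\e$, observed on the time scale $\e^{-2}$.

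The pressure has the following shape.
\begin{itemize}
\item[(P)] $p\in C^1([0,\infty))\cap C^\infty((0,\infty))$, $p(0)=0$, and $s^{1-\gamma}p'(s)$ has a positive finite limit as $s\to\infty$. There are $0<\alpha<\beta$ such that $p'>0$ on $(0,\alpha)\cup(\beta,\infty)$, $p'<0$ on $(\alpha,\beta)$, and $p(\beta)>0$.
\end{itemize}
The spinodal pressures are $p_-=p(\beta)$ and $p_+=p(\alpha)$. The intervals $I_1=[0,\alpha]$, $I_2=(\alpha,\beta)$ and $I_3=[\beta,\infty)$ describe vapour, the spinodal phase and liquid. Let $r_i$ be the inverse of $p|_{\overline{I_i}}$, extended by constants to a continuous function on $[0,\infty)$. We impose a non-degeneracy condition on the specific volumes $1/r_i$.
\begin{itemize}
\item[(N)] There are no constants $c_i$ such that $\sum_{i=1}^3c_i/r_i(k)=1$ for all $k$ in a non-empty open subinterval of $(p_-,p_+)$.
\end{itemize}

\begin{remark}
By Lemma~\ref{l:rational}, condition (N) holds if $p'(0)>0$ and $p$ is a rational function on $[0,r_3(p_+)]$. One example is $p(s)=s^3-3s^2+cs$ with $\frac94<c<3$. Another is any van der Waals isotherm with temperature strictly between $\frac{27}{32}$ and $1$ times the critical one, continued for large densities as in (P).
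\end{remark}

The pressure potential is $H(s)=s\int_1^sp(\sigma)\sigma^{-2}\,d\sigma$. It satisfies $sH'-H=p$ and $H''=p'/s$.

\begin{definition}[Weak solutions]
A pair $(\re,\ue)$ with $0\le\re\in L^\infty(0,T;L^\gamma(\Oe))$ and $\ue\in L^2(0,T;H^1_0(\Oe))^3$ is a finite energy weak solution of \eqref{NS} if the following holds.
\begin{itemize}
\item For all $b\in C^1([0,\infty))$ with $b'$ constant for large arguments, and all $\phi\in C^1_c([0,T)\times\overline{\Oe})$,
\begin{equation}\label{ren}
\int_0^T\!\!\int_{\Oe}b(\re)(\partial_t\phi+\ue\cdot\nabla\phi)-\big(\re b'(\re)-b(\re)\big)\dv\ue\,\phi=-\int_{\Oe}b(\rho_{\e,0})\phi(0).
\end{equation}
\item The momentum equation holds in the sense of distributions, with initial value $\mathbf m_{\e,0}$.
\item For almost every $\tau$,
\begin{equation}\label{en}
\int_{\Oe}\Big(\frac{\e^\lambda}2\re|\ue|^2+H(\re)\Big)(\tau)+\e^2\int_0^\tau\!\!\int_{\Oe}\Ss(\nabla\ue):\nabla\ue\le E_{\e,0}:=\int_{\Oe}\frac{\e^\lambda|\mathbf m_{\e,0}|^2}{2\rho_{\e,0}}+H(\rho_{\e,0}).
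\end{equation}
\end{itemize}
\end{definition}

For $\gamma>\frac32$ such solutions are constructed in \cite{Feireisl02}, where the domain is a bounded subset of $\R^3$. Our results apply to every family of weak solutions and do not use the construction.

\subsection{Main results}

Let $W=(\mathbf w_1,\mathbf w_2,\mathbf w_3)$ consist of the smooth periodic solutions of
\[
-\mu\Delta\mathbf w_l+\nabla q_l=e_l,\quad\dv\mathbf w_l=0\quad\text{in }Y_f,\qquad\mathbf w_l=0\quad\text{on }\partial Y_s .
\]
The permeability $K=\int_{Y_f}W\,dy$ is symmetric and positive definite, and $K\xi\cdot\xi=\mu\int_{Y_f}|\nabla(W\xi)|^2$.

Let $\G$ be the set of $g\in C^1([0,\infty))$ such that $g(0)=0$ and $g'$ has bounded support. Let $\G^\circ$ consist of those $g\in\G$ that vanish near $0$. For $g\in\G^\circ$ we define the entropy
\[
b_g(s)=s\int_0^sg(p(\sigma))\sigma^{-2}\,d\sigma,\qquad\text{so that}\qquad sb_g'-b_g=g\circ p .
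\]
We assume $\sup_\e E_{\e,0}<\infty$. Along a subsequence $E_{\e,0}\to E_0$, and $\mathbf 1_{\Oe}b(\rho_{\e,0})$ has a weak limit $b^0$ for every continuous $b$ of at most linear growth. Finally, $\chi_{i,\e}$ denotes the indicator function of $\{(t,x):x\in\Oe,\ \re\in I_i\}$.

\begin{theorem}\label{t:main}
Let $\gamma>\frac32$ and $\lambda>2+\frac3\gamma$, and assume (P) and (N). Let $(\re,\ue)$ be finite energy weak solutions with $\sup_\e E_{\e,0}<\infty$. Then there exist a subsequence and
\begin{itemize}
\item a pressure $0\le P\in L^2(0,T;H^1(\Omega))\cap L^\infty(0,T;L^1(\Omega))$,
\item phase fractions $\chi_i\ge0$ on $Q_T\times Y_f$ with $\sum_i\chi_i=1$ and $\chi_i=0$ where $P\notin p(\overline{I_i})$,
\item phase velocities $\U_i\in L^2(Q_T)^3$ vanishing on $\{P=0\}$,
\item a finite measure $\E\ge0$ on $[0,T]\times\Omega$, whose absolutely continuous part has density $e$,
\end{itemize}
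such that the following holds. Put
\[
s_i=\int_{Y_f}\chi_i\,dy,\quad K_i=\int_{Y_f}\chi_iW\,dy,\quad[b]=\sum_is_i\,b(r_i(P)),\quad[b\mathbf u]=\sum_ib(r_i(P))\,\U_i .
\]
\begin{enumerate}[label=(\roman*)]
\item \emph{Convergence.} We have
\[
\|p(\re)-P\|_{L^1((0,T)\times\Oe)}+\Big\|\re-\sum_i\chi_{i,\e}r_i(P)\Big\|_{L^\gamma((0,T)\times\Oe)}\to0,
\]
and $\chi_{i,\e}\to\chi_i$ weakly in the two-scale sense. On $\{P>0\}$ we have $\ue\to-W\nabla P$ weakly in the two-scale sense and $\chi_{i,\e}\ue\rightharpoonup\U_i$ in $L^2$.
\item \emph{Darcy's law.} Almost everywhere, $\sum_i\U_i=-K\nabla P$ and $|\U_i+K_i\nabla P|^2\le C_*s_ie$.
\item \emph{Mass.} $\partial_t[\rho]+\dv[\rho\mathbf u]=0$ weakly, with initial value $\rho^0$. Here $\rho$ stands for $b(s)=s$.
\item \emph{Entropies.} For each $g\in\G^\circ$ there is a measure $\sigma_g$ on $[0,T)\times\Omega$ with $|\sigma_g|\le C_*\|g'\|_\infty\E$ such that, weakly and with initial value $b_g^0$,
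\[
\partial_t[b_g]+\dv\big([b_g\mathbf u]-g(P)K\nabla P\big)=-g'(P)K\nabla P\cdot\nabla P-\sigma_g .
\]
\item \emph{Energy.} For almost every $\tau$,
\[
\int_\Omega[H](\tau)+\int_0^\tau\!\!\int_\Omega K\nabla P\cdot\nabla P+\E([0,\tau]\times\Omega)\le E_0 .
\]
\end{enumerate}
The constant $C_*$ depends only on $Y_s$, $\mu$ and $\eta$.
\end{theorem}

The $s_i$ are the volume fractions of the phases and the $K_i$ their permeabilities. Between the spinodal pressures, the entropy balances take a familiar form.

\begin{corollary}\label{c:phases}
Let $d>0$, and suppose that $p_-+d\le P\le p_+-d$ almost everywhere in an open set $O\subset Q_T$. Then, in $O$,
\[
\partial_t\big(s_ir_i(P)\big)+\dv\big(r_i(P)\U_i\big)=\Gamma_i,\qquad\sum_i\Gamma_i=0,\qquad|\Gamma_i|\le C_d\,\E .
\]
If $\E(O)=0$, each phase conserves its mass in $O$ and satisfies $\U_i=-K_i\nabla P$ there.
\end{corollary}

The Maxwell pressure is the unique $P_M\in(p_-,p_+)$ with $H'(r_1(P_M))=H'(r_3(P_M))$. In thermodynamic equilibrium there is no liquid below $P_M$ and no vapour above $P_M$. The next theorem shows that the homogenized flow ignores this rule.

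\begin{theorem}\label{t:meta}
Under the assumptions of Theorem~\ref{t:main} there is $\delta>0$, depending only on $p$, $Y_s$, $\mu$ and $\eta$, with the following property. Let $\tr_0\in C^\infty(\Omega)$ satisfy
\[
\text{either}\quad\tr_0\ge r_3(P_M-\delta)\quad\text{in }\Omega,\qquad\text{or}\quad0<\tr_0\le r_1(P_M+\delta)\quad\text{in }\Omega .
\]
Let $\tr$ be the smooth solution of \eqref{pme} with initial value $\tr_0$. Assume that $\|\rho_{\e,0}-\tr_0\|_{L^\gamma(\Oe)}\to0$ and $\e^\lambda\int_{\Oe}|\mathbf m_{\e,0}|^2/\rho_{\e,0}\to0$. Then
\[
\|\re-\tr\|_{L^\gamma((0,T)\times\Oe)}\to0,
\]
and $\ue\to-W\nabla p(\tr)$ strongly in the two-scale sense in $L^2$ on $(0,\tau)$, for every $\tau<T$.
\end{theorem}

\begin{corollary}\label{c:noclosure}
The limit density $[\rho]$ is not determined by $\rho^0$, even for fluids initially at rest. Moreover, it does not in general solve \eqref{pme} with Maxwell's pressure law, which equals $P_M$ on $[r_1(P_M),r_3(P_M)]$.
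\end{corollary}

\begin{remark}
Theorem~\ref{t:main} is not a uniqueness statement. We do not determine the arrangement $\chi_i$ of the phases in the pores or the size of $\E$ for general data. In contrast to the scalar theory \cite{Plotnikov,EP}, we obtain a bound for $\sigma_g$ but no sign. We do not know whether (N) can be removed, or whether Theorem~\ref{t:meta} holds up to the spinodal pressures.
\end{remark}

\section{A priori estimates}\label{s:apriori}

\subsection{Energy bounds and the unfolded equations}

For $\mathbf u\in H^1_0(\Oe)^3$, integration by parts gives $\int\Ss(\nabla\mathbf u):\nabla\mathbf u=\int q(\nabla\mathbf u)$, where
\[
q(A)=\mu|A|^2+(\tfrac\mu3+\eta)(\operatorname{tr}A)^2 .
\]
By (P) we have $s^\gamma+p(s)\le C(C+H(s))$ and $|H(s)|+|sp'(s)|+s^\gamma\le C(1+p(s))$. Hence \eqref{en} and the Poincar\'e inequality in each cell give
\begin{equation}\label{basic}
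\e^\lambda\|\re|\ue|^2\|_{L^\infty L^1}+\|\re\|_{L^\infty L^\gamma}+\|p(\re)\|_{L^\infty L^1}+\|\ue\|_{L^2L^2}+\e\|\nabla\ue\|_{L^2L^2}\le C .
\end{equation}

We unfold on a block of $27$ cells,
\[
Z=(-1,2)^3\setminus\bigcup_{j\in\Z^3}(\overline{Y_s}+j).
\]
Fix $0\le\omega\in C_c^\infty(\R^3)$ that is positive exactly on $(-1,2)^3$ and satisfies $\sum_j\omega(\cdot+j)=1$. Like every non-negative function in $C^2_c$, it satisfies $|\nabla\omega|^2\le C\omega$. We have
\begin{equation}\label{unf}
\int_\Omega\int_Z\omega\,\T f=\int_{\Oe}f,\qquad\T f(t,x,y+j)=\T f(t,x+\e j,y)\quad(j\in\Z^3).
\end{equation}
Put $R_\e=\T\re$ and $\Ve=\T\ue$. Derivatives of unfolded functions are taken in $y$. For every fixed $x$, and $b$ as in \eqref{ren}, we have in $(0,T)\times Z$
\begin{align}
\e\partial_tb(R_\e)+\dv(b(R_\e)\Ve)+\big(R_\e b'(R_\e)-b(R_\e)\big)\dv\Ve&=0,\label{uren}\\
\e^{\lambda+1}\partial_t(R_\e\Ve)+\e^\lambda\dv(R_\e\Ve\otimes\Ve)-\e\dv\Ss(\nabla\Ve)+\nabla p(R_\e)&=0.\label{umom}
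\end{align}
In \eqref{uren} the test functions need not vanish on the obstacles. Since $\Ve$ vanishes there, $\|\Ve\|_{L^6(Z)}\le C\|\nabla\Ve\|_{L^2(Z)}$. From \eqref{basic} we obtain
\begin{equation}\label{ub}
\|\Ve\|_{L^2(Q_T;H^1(Z))}\le C,\qquad\|R_\e\|_{L^\infty(Q_T;L^\gamma(Z))}\le C\e^{-3/\gamma},\qquad\|R_\e\Ve\|_{L^\infty(0,T;L^1(\Omega\times Z))}\le C\e^{-\lambda/2}.
\end{equation}
As $\gamma>\frac32$, H\"older's inequality in $Z$ also gives
\begin{equation}\label{kin}
\int_0^T\!\!\int_{\Oe}\re|\ue|^2\le C\e^{-3/\gamma}.
\end{equation}

\subsection{Oscillations of the unfolded pressure}

For a function $f$ of $y\in Z$ we write
\[
\langle f\rangle=\frac1\vartheta\int_Z\omega f\,dy,\qquad Df(y,y')=f(y)-f(y').
\]
On $Q_T\times Z$ and $Q_T\times Z\times Z$ we use the measures
\[
d\mm=\omega(y)\,dy\,dx\,dt,\qquad d\nn=\frac1{2\vartheta}\omega(y)\omega(y')\,dy\,dy'\,dx\,dt .
\]
Expanding the product shows that
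\begin{equation}\label{cov}
\int\phi\,Df\,Dh\,d\nn=\int\phi fh\,d\mm\qquad\text{if }\langle f\rangle=0\text{ and }\phi=\phi(t,x).
\end{equation}
For $g\in\G$ define
\[
\pi_\e=\frac{p(R_\e)-\langle p(R_\e)\rangle}\e,\qquad z_\e^g=\frac{g(p(R_\e))-\langle g(p(R_\e))\rangle}\e .
\]
Then $Dz^g_\e=a^g_\e D\pi_\e$, where $a^g_\e$ is the mean value of $g'$ between $p(R_\e(y))$ and $p(R_\e(y'))$.

For $k\ge1$ let $\G_k$ be the set of $g\in\G$ with $0\le g'\le1$ and $g'=0$ on $[4k,\infty)$. Every $g\in\G$ equals $\|g'\|_\infty(g_1-g_2)$ with $g_1,g_2\in\G_k$ for some $k$. Let $\B$ be the Bogovskii operator of $Z$ (Lemma~\ref{l:bog}), and put
\[
\kappa=\min\Big\{\lambda-2-\frac3\gamma,\ \frac\lambda2-1\Big\}>0 .
\]

\begin{proposition}\label{p:osc}
For $g\in\G_k$ and $\phi\in C^1([0,T]\times\Omega)$,
\begin{equation}\label{key}
\Big|\int\phi\,a^g_\e|D\pi_\e|^2\,d\nn-\int_{Q_T}\!\int_Z\phi\,\Ss(\nabla\Ve):\nabla\B(\omega z^g_\e)\Big|\le Ck\e^\kappa\|\phi\|_{C^1}.
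\end{equation}
Consequently,
\begin{equation}\label{osc}
\int|z^g_\e|^2\,d\mm\le\int a^g_\e|D\pi_\e|^2\,d\nn\le C(1+k\e^\kappa).
\end{equation}
The constants do not depend on $g$ or $k$.
\end{proposition}

\begin{proof}
Fix $x$ and drop the index $\e$. Let $b=g\circ p$, $G=b(R)$ and $\hat G=Rb'(R)-b(R)$. Then $|G|+|\hat G|\le Ck$. The function $f=\omega(G-\langle G\rangle)=\e\omega z^g$ has mean zero on $Z$. Testing \eqref{uren} with multiples of $\omega$ gives
\[
\e\partial_tf=-\dv(\omega G\mathbf V)+h-\frac\omega\vartheta\int_Zh,\qquad h=G\mathbf V\cdot\nabla\omega-\omega\hat G\dv\mathbf V,
\]
with test functions in $C^1(\overline Z)$. Hence, by Lemma~\ref{l:bog} and the Sobolev embedding, $\Phi=\B f$ satisfies
\begin{equation}\label{Phi}
\|\Phi\|_{L^\infty(Z)}+\|\nabla\Phi\|_{L^m(Z)}\le Ck,\qquad\|\e\partial_t\Phi\|_{L^6(Z)}\le Ck\|\nabla\mathbf V\|_{L^2(Z)},
\end{equation}
where $\frac1m=\frac23-\frac1\gamma$.

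Suppose first that $\phi$ vanishes near $t=0$ and $t=T$. Then $\phi\Phi$ is an admissible test function in \eqref{umom}. To see this, mollify $f$ in time, which preserves the bounds \eqref{Phi} in $L^\infty(0,T)$ and $L^2(0,T)$ respectively. Then approximate the mollified function boundedly and almost everywhere by smooth mean-free functions with compact support in $Z$. The pressure term converges by dominated convergence, and the other terms by Lemma~\ref{l:bog}.

Dividing the resulting identity by $\e^2$, we get
\begin{align*}
\int_0^T\!\!\int_Z\phi\,\omega\pi z^g-\phi\,\Ss(\nabla\mathbf V):\nabla\B(\omega z^g)
={}&-\e^{\lambda-2}\int_0^T\!\!\int_Z\phi\big(R\mathbf V\otimes\mathbf V:\nabla\Phi+R\mathbf V\cdot\e\partial_t\Phi\big)\\
&-\e^{\lambda-1}\int_0^T\!\!\int_Z\partial_t\phi\,R\mathbf V\cdot\Phi .
\end{align*}
By \eqref{Phi}, the bracket has norm at most $Ck\|R\|_{L^\gamma(Z)}\|\nabla\mathbf V\|^2_{L^2(Z)}$ in $L^1(Z)$. We integrate over $x$ and use \eqref{ub}. The right-hand side is then bounded by
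\[
Ck\big(\e^{\lambda-2-3/\gamma}\|\phi\|_{L^\infty}+\e^{\lambda/2-1}\|\partial_t\phi\|_{L^1(0,T;L^\infty)}\big).
\]
This bound is stable under multiplication of $\phi$ by time cut-offs of bounded variation that increase to $1$. So the support condition can be dropped, and \eqref{cov} gives \eqref{key}.

The first inequality in \eqref{osc} follows from \eqref{cov} and $0\le a^g_\e\le1$. The middle term $J$ of \eqref{osc} is finite for fixed $\e$. By \eqref{key} with $\phi=1$ it satisfies $J\le CJ^{1/2}+Ck\e^\kappa$, which proves the second inequality.
\end{proof}

We now return to the physical domain. Let $G_\e=g(p(\re))$ and $\omega_j(x)=\omega(x/\e-j)$, with $j$ taken modulo $\e^{-1}$. Let $G_{\e,j}$ be the value of $\langle\T G_\e\rangle$ on the cell $\e(Y+j)$, and put $\widetilde G_\e=\sum_j\omega_jG_{\e,j}$ on $\Omega$.

\begin{corollary}\label{c:dec}
For $g\in\G_k$,
\[
\e^{-2}\|G_\e-\widetilde G_\e\|^2_{L^2((0,T)\times\Oe)}+\|\widetilde G_\e\|^2_{L^2(0,T;H^1(\Omega))}\le C(1+k\e^\kappa).
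\]
\end{corollary}

\begin{proof}
By convexity, $|G_\e-\widetilde G_\e|^2\le\sum_j\omega_j|G_\e-G_{\e,j}|^2$. The integral of the right-hand side equals $\e^2\int|z^g_\e|^2d\mm$.

On the cell with index $j_0$ we have $\nabla\widetilde G_\e=\sum_j\nabla\omega_j(G_{\e,j}-G_{\e,j_0})$, and only neighbouring indices contribute. All their weights $\omega_j$ are bounded below on a fixed ball in the fluid part of that cell. Comparing both averages with $G_\e$ on this ball gives $\|\nabla\widetilde G_\e\|^2_{L^2(Q_T)}\le C\int|z^g_\e|^2d\mm$. Finally, $\|\widetilde G_\e(t)\|_{L^1}\le C\|p(\re(t))\|_{L^1}\le C$. The claim follows from \eqref{osc} and Poincar\'e's inequality.
\end{proof}

\subsection{Improved integrability}

Let $\psi$ be smooth and non-increasing, with $\psi=1$ on $[0,1]$ and $\psi=0$ on $[2,\infty)$. Put
\[
h_k(s)=\int_0^s\psi(\sigma/k)\,d\sigma,\qquad g_k=h_{2k}-h_k .
\]
Both functions belong to $\G_k$. Moreover, $g_k=0$ on $[0,k]$ and $g_k\ge k$ on $[4k,\infty)$.

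By \eqref{basic} there is $C_0\ge1$ with $\langle p(R_\e)\rangle\le\frac12C_0\e^{-3}$ almost everywhere. Let $L=L_\e$ be the power of two with $C_0\e^{-3}\le L<2C_0\e^{-3}$.

\begin{proposition}\label{p:tails}
For $1\le k\le4L$ we have
\begin{equation}\label{tails}
|\{p(\re)>k\}|\le Ck^{-5/3},\qquad\iint_{\{p(\re)>4L\}}p(\re)\le C\e^2,\qquad\iint_{\{p(\re)>4L\}}\re|\ue|\le C\e^{1/2}.
\end{equation}
If $k$ is also a power of two, then
\begin{equation}\label{ztails}
\|D\pi_\e-Dz^{h_k}_\e\|_{L^1(\nn)}\le C(k^{-1/3}+\e).
\end{equation}
\end{proposition}

\begin{proof}
Let $1\le k\le L$ and $g=g_k$. At almost every time, $G_\e$ vanishes outside a set of measure at most $C/k$. H\"older's inequality, the embedding $H^1\subset L^6$ and Corollary~\ref{c:dec} give
\[
k^2|\{p(\re)>4k\}|\le\iint G_\e^2\le Ck^{-2/3}\|\widetilde G_\e\|^2_{L^2L^6}+2\|G_\e-\widetilde G_\e\|^2_{L^2L^2}\le C(k^{-2/3}+\e^2)k .
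\]
Since $\e^2\le Ck^{-2/3}$, the first bound follows.

Next take $g=g_L$. By Chebyshev's inequality, for almost every $(t,x)$ the set $\{y':p(R_\e(y'))\le L\}$ has $\omega$-measure at least $\vartheta/2$. If $y'$ lies in this set and $p(R_\e(y))>4L$, then
\[
\e^2a^g_\e|D\pi_\e|^2\ge\tfrac34L\,p(R_\e(y)).
\]
So \eqref{osc} and \eqref{unf} give the second bound.

On $\{p(\re)>4L\}$ we have $\re\le CL^{1/\gamma-1}p(\re)$. Therefore the integral of $\re$ over this set is at most $C\e^{5-3/\gamma}$. By the Cauchy--Schwarz inequality and \eqref{kin}, the third integral in \eqref{tails} is at most $C\e^{5/2-3/\gamma}\le C\e^{1/2}$.

For \eqref{ztails}, write
\[
s-h_k(s)=\sum_lg_l(s)+\big(s-h_{4L}(s)\big),
\]
where $l$ runs through the powers of two in $[k,2L]$. The function $Dz^{g_l}_\e$ vanishes unless one of the two pressures exceeds $l$, so it is supported in a set of $\nn$-measure at most $Cl^{-5/3}$. Its $L^2(\nn)$-norm is at most $Cl^{1/2}$ by \eqref{osc}. Hence its $L^1(\nn)$-norm is at most $Cl^{-1/3}$. Finally, $0\le s-h_{4L}(s)\le s\mathbf 1_{\{s>4L\}}$, so the last term contributes at most $C\e^{-1}\e^2$.
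\end{proof}

\begin{remark}\label{r:equi}
Proposition~\ref{p:tails} has three consequences along $\e\to0$.
\begin{enumerate}[label=(\roman*)]
\item The sequence $p(\re)$ is equi-integrable.
\item The sequence $\re\mathbf 1_{\{p(\re)\le4L\}}$ is bounded in $L^m$ for all $m<\frac53\gamma$, in particular for some $m>2$. Hence $\re\ue$ is bounded in $L^1$.
\item By \eqref{osc} and \eqref{ztails}, $D\pi_\e$ is equi-integrable with respect to $\nn$. Its weak limits lie in $L^2(\nn)$, because $\limsup_\e\|Dz^{h_k}_\e\|_{L^2(\nn)}\le C$ uniformly in $k$.
\end{enumerate}
\end{remark}

\section{Compactness results}\label{s:compact}

Subsequences are not relabelled.

\subsection{Strong two-scale convergence of the pressure}

We first rewrite the renormalized equation so that it contains no singular term.

\begin{lemma}\label{l:ent}
For $g\in\G^\circ$ and $\phi\in C^1_c([0,T)\times\Omega)$,
\begin{equation}\label{ent}
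\int_0^T\!\!\int_{\Oe}b_g(\re)\partial_t\phi+\big(b_g(\re)+\widetilde G_\e\big)\ue\cdot\nabla\phi+\int_{\Oe}b_g(\rho_{\e,0})\phi(0)=\int_{Q_T}\!\int_Z\T\phi\;z^g_\e\dv(\omega\Ve).
\end{equation}
In particular, $\partial_tb_g(\re)$ is bounded in $L^1(0,T;W^{-1,1}(\Omega))$.
\end{lemma}

\begin{proof}
Since $\sum_j\omega_j=1$, we have
\[
G_\e\dv\ue=\dv(\widetilde G_\e\ue)+\sum_j(G_\e-G_{\e,j})\dv(\omega_j\ue).
\]
Insert this into \eqref{ren} with $b=b_g$ and unfold the sum. This gives \eqref{ent}. We have
\begin{equation}\label{wdiv}
|\dv(\omega\Ve)|\le C\omega^{1/2}(|\Ve|+|\nabla\Ve|),
\end{equation}
so the sum is bounded in $L^1$ by \eqref{ub} and \eqref{osc}. The flux is bounded in $L^1$ by Remark~\ref{r:equi}, because $|b_g(s)|\le Cs$.
\end{proof}

\begin{proposition}\label{p:strong}
There is $0\le P\in L^\infty(0,T;L^1(\Omega))$ such that $p(R_\e)\to P$ in $L^1(Q_T\times Z)$.
\end{proposition}

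\begin{proof}
Let $\nu_{t,x,y}$ be the Young measure of $R_\e$ on $Q_T\times Y_f$, and let $\nu_{t,x}=\vartheta^{-1}\int_{Y_f}\nu_{t,x,y}\,dy$. For continuous $b$ of at most linear growth, $\mathbf 1_{\Oe}b(\re)\rightharpoonup\vartheta\int b\,d\nu_{t,x}$.

\emph{Step 1: a commutation relation.} Let $g,h\in\G^\circ$. Let $\widetilde h_\e$ be the function associated with $h$ in Corollary~\ref{c:dec}. It is bounded in $L^\infty(Q_T)\cap L^2(0,T;H^1(\Omega))$, and $\mathbf 1_{\Oe}(\widetilde h_\e-h(p(\re)))\to0$ in every $L^m$ with $m<\infty$. Lemma~\ref{l:lions} with $f_\e=\mathbf 1_{\Oe}$ shows that $\widetilde h_\e\rightharpoonup\int h\circ p\,d\nu_{t,x}$. By Lemma~\ref{l:ent}, we may also apply Lemma~\ref{l:lions} with $f_\e=b_g(\re)$. For $\nu=\nu_{t,x}$ and almost every $(t,x)$, this gives
\begin{equation}\label{comm}
\int b_g\,(h\circ p)\,d\nu=\int b_g\,d\nu\int h\circ p\,d\nu .
\end{equation}
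By separability, the exceptional set can be chosen independent of $g$ and $h$. By dominated convergence, \eqref{comm} extends to the case where $g$ and $h$ are indicator functions of half-lines with positive end points.

\emph{Step 2: reduction of the measure.} Fix such a point $(t,x)$, and suppose that $p$ is not constant $\nu$-almost everywhere. Then there are $0<k_1<k_2$ such that $A_-=\{p\le k_1\}$ and $A_+=\{p\ge k_2\}$ both have positive measure. Choose an open interval $J\subset(k_1,k_2)$ that contains neither $p_-$ nor $p_+$.

For $k\in J$ let $\sigma_1(k)<\dots<\sigma_N(k)$ be the solutions of $p(\sigma)=k$. Here $N=1$ or $N=3$, independently of $k$. For $g=\mathbf 1_{(k,\infty)}$ and $s\in A_-\cup A_+$, direct integration gives
\[
b_g(s)=\sum_{n=1}^N\frac{(-1)^{n+1}}{\sigma_n(k)}\,s\,\mathbf 1_{\{s>\sigma_n(k)\}}-\mathbf 1_{A_+}(s).
\]
The continuous functions $\sigma_n$ never enter $A_-\cup A_+$. Hence the indicator functions in the sum do not depend on $k\in J$.

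By \eqref{comm}, the $\nu$-averages of $b_g$ over $A_+$ and over $A_-$ are equal. Subtracting them yields constants $c_n$ with
\[
\sum_{n=1}^N\frac{c_n}{\sigma_n(k)}=1\qquad\text{for all }k\in J .
\]
For $N=1$ this contradicts the strict monotonicity of $\sigma_1$. For $N=3$ it contradicts (N).

\emph{Step 3: conclusion.} Thus $p$ equals a constant $P(t,x)$ almost everywhere with respect to $\nu_{t,x}$, and hence with respect to $\nu_{t,x,y}$ for almost every $y$. So $p(R_\e)\to P$ in measure on $Q_T\times Y_f$. The convergence holds in $L^1$ by Remark~\ref{r:equi}, and extends to $Z$ by \eqref{unf}. The bound for $P$ follows from \eqref{basic}.
\end{proof}

Since $\re=\sum_i\chi_{i,\e}r_i(p(\re))$ and the $r_i$ are continuous, we obtain for every continuous $b$
\begin{equation}\label{dens}
b(R_\e)-\sum_i\T\chi_{i,\e}\,b(r_i(P))\to0\qquad\text{in measure on }Q_T\times Z .
\end{equation}

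\subsection{Weak two-scale compactness}

By \eqref{ub} and Remark~\ref{r:equi} we may assume that
\[
\Ve\rightharpoonup\uz\ \text{ in }L^2(Q_T;H^1(Z)),\qquad\pi_\e\rightharpoonup\pi\ \text{ in }L^1(\mm),\qquad\T\chi_{i,\e}\overset*\rightharpoonup\chi_i\ \text{ in }L^\infty .
\]
Here $\pi\in L^2(\mm)$ and $\langle\pi\rangle=0$. By \eqref{unf}, $\uz$ is periodic in $y$. It vanishes on the obstacles.

\begin{proposition}\label{p:cell}
We have $P\in L^2(0,T;H^1(\Omega))$ and $\pi=y\cdot\nabla P+p_1$, where $p_1\in L^2(Q_T\times Z)$ is periodic in $y$. For almost every $(t,x)$,
\begin{equation}\label{cell}
-\dv\Ss(\nabla\uz)+\nabla_y\pi=0\quad\text{in }Z .
\end{equation}
On $\{P>0\}$ we have $\dv_y\uz=0$ and $\uz=-W\nabla P$.
\end{proposition}

\begin{proof}
Let $y$ and $y+e_l$ belong to $Z$. By \eqref{unf} and Proposition~\ref{p:strong},
\[
\pi_\e(t,x,y+e_l)-\pi_\e(t,x,y)=\frac{p(R_\e)(t,x+\e e_l,y)-p(R_\e)(t,x,y)}\e\to\partial_lP
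\]
in the sense of distributions. Hence $\nabla P\in L^2(Q_T)$, and $\pi-y\cdot\nabla P$ is periodic. It is square integrable because $\omega$ is bounded below on $Y$.

Divide \eqref{umom} by $\e$. The inertial terms tend to zero in distributions by \eqref{ub} and \eqref{kin}. This gives \eqref{cell}.

Let $\mathbf v_i$ and $d_i$ be the weak $L^2$-limits of $\T\chi_{i,\e}\Ve$ and $\T\chi_{i,\e}\dv\Ve$. For $b\in C^1_c([0,\infty))$ we pass to the limit in \eqref{uren}, using \eqref{dens}:
\[
\sum_i\Big(b(r_i(P))(\dv\mathbf v_i-d_i)+r_i(P)\,b'(r_i(P))\,d_i\Big)=0\quad\text{in }\mathcal D'(Z).
\]
By separability, this holds for almost every $(t,x)$ and all $b$ simultaneously. If $P(t,x)>0$, all $r_i(P)$ are positive. Choose $b$ with $b(s)=0$ and $sb'(s)=1$ at these finitely many points. Then $\dv\uz=\sum_id_i=0$. So \eqref{cell} becomes the periodic Stokes problem $-\mu\Delta\uz+\nabla_yp_1=-\nabla P$, whose velocity is $-W\nabla P$.
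\end{proof}

\subsection{The dissipation defect}

Define $\E$ as a weak-$*$ limit of the functions $\int_{Y_f}q(\nabla\Ve-\nabla\uz)\,dy$ in the space of measures on $[0,T]\times\Omega$. We use \eqref{unf}, the continuity of translations in $L^2$ and Poincar\'e's inequality. For continuous $\phi\ge0$ they give
\begin{equation}\label{vdef}
\limsup_{\e\to0}\int_{Q_T}\phi\,\|\Ve-\uz\|^2_{H^1(Z)}\le C\int\phi\,d\E .
\end{equation}
The same measure controls the pressure. The constants in this subsection depend only on $Y_s$, $\mu$ and $\eta$.

\begin{proposition}\label{p:defect}
Let $g\in\G$ and $z^g=g'(P)\pi$. Then $z^g_\e\rightharpoonup z^g$ in $L^2(\mm)$. For continuous $\phi\ge0$,
\[
\limsup_{\e\to0}\int\phi\,|z^g_\e-z^g|^2\,d\mm\le C\|g'\|^2_\infty\int\phi\,d\E .
\]
\end{proposition}

\begin{proof}
By linearity and approximation we may assume $g\in\G_k$ and $\phi\in C^1$. We write $\|\cdot\|_\phi$ for $L^2$-norms with the additional weight $\phi$.

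By Proposition~\ref{p:strong}, $a^g_\e\to g'(P)$ boundedly in measure. Also $D\pi_\e\rightharpoonup D\pi$ in $L^1(\nn)$. Therefore
\[
\xi_\e:=(a^g_\e)^{1/2}D\pi_\e\rightharpoonup\xi:=g'(P)^{1/2}D\pi
\]
in $L^1(\nn)$, and in $L^2(\nn)$ by \eqref{osc}. Moreover,
\[
D(z^g_\e-z^g)=(a^g_\e)^{1/2}(\xi_\e-\xi)+\big((a^g_\e)^{1/2}-g'(P)^{1/2}\big)\xi,
\]
and the last term tends to zero strongly in $L^2(\nn)$. By \eqref{cov}, this gives $z^g_\e\rightharpoonup z^g$ and
\begin{equation}\label{zxi}
\|z^g_\e-z^g\|_\phi\le\|\xi_\e-\xi\|_\phi+o(1).
\end{equation}
Testing \eqref{cell} with $\phi\,\B(\omega z^g)$ yields
\[
\|\xi\|^2_\phi=\int\phi\,\pi z^g\,d\mm=\int_{Q_T}\!\int_Z\phi\,\Ss(\nabla\uz):\nabla\B(\omega z^g).
\]
We subtract this from \eqref{key} and use the weak convergence of $\xi_\e$, $z_\e^g$ and $\nabla\Ve$:
\begin{align*}
\|\xi_\e-\xi\|^2_\phi&=\int_{Q_T}\!\int_Z\phi\,\Ss(\nabla\Ve-\nabla\uz):\nabla\B\big(\omega(z^g_\e-z^g)\big)+o(1)\\
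&\le C\|\nabla\Ve-\nabla\uz\|_\phi\,\|z^g_\e-z^g\|_\phi+o(1).
\end{align*}
The claim follows from \eqref{vdef} and \eqref{zxi}.
\end{proof}

\section{Derivation of the macroscopic model}\label{s:macro}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{(i).} Define $\U_i=\mathbf 1_{\{P>0\}}\int_{Y_f}\mathbf v_i\,dy$, with $\mathbf v_i$ from the proof of Proposition~\ref{p:cell}. The convergence statements follow from Propositions~\ref{p:strong} and~\ref{p:cell}, from \eqref{dens} and from the equi-integrability of $p(\re)$. Since $p(\re)\in p(I_i)$ where $\chi_{i,\e}=1$, we have $\chi_i=0$ where $P\notin p(\overline{I_i})$.

\emph{(ii).} On $\{P=0\}$ both $\U_i$ and $\nabla P$ vanish almost everywhere. On $\{P>0\}$ we have $\sum_i\U_i=\int_{Y_f}\uz=-K\nabla P$. There, $\U_i+K_i\nabla P$ is the weak limit of $\int_{Y_f}\T\chi_{i,\e}(\Ve-\uz)\,dy$. For $\iota>0$ and continuous $\phi\ge0$, Young's inequality and \eqref{vdef} give
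\[
\int_{Q_T}\phi\,|\U_i+K_i\nabla P|\le\frac1\iota\int_{Q_T}\phi\,s_i+C\iota\int\phi\,d\E .
\]
Hence $|\U_i+K_i\nabla P|\le\iota^{-1}s_i+C\iota e$ almost everywhere, for all rational $\iota>0$. Optimizing in $\iota$ proves (ii).

\emph{(iii).} Let $b$ be continuous with $|b(s)|\le Cs$. By \eqref{dens} and Remark~\ref{r:equi},
\[
b(\re)\mathbf 1_{\{p(\re)\le4L\}}-\sum_i\chi_{i,\e}b(r_i(P))\to0\quad\text{in }L^2(Q_T).
\]
The remaining part of the flux tends to zero by \eqref{tails}. On $\{P=0\}$ only the phase $i=1$ is present, and $b(r_1(0))=0$. Therefore
\begin{equation}\label{flux}
b(\re)\rightharpoonup[b],\qquad b(\re)\ue\rightharpoonup[b\mathbf u]\qquad\text{in }L^1(Q_T).
\end{equation}
The choice $b(s)=s$ in \eqref{ren} now gives (iii).

\emph{(iv).} We pass to the limit in \eqref{ent}. On the left we use \eqref{flux}. By Corollary~\ref{c:dec} and $g(0)=0$, we also have $\widetilde G_\e\ue\rightharpoonup-g(P)K\nabla P$.

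On the right we may replace $\T\phi$ by $\phi$. By \eqref{wdiv} and weak convergence, the right-hand side equals
\[
\int_{Q_T}\phi\int_Zz^g\dv(\omega\uz)+\int_{Q_T}\phi\int_Z(z^g_\e-z^g)\dv\big(\omega(\Ve-\uz)\big)+o(1).
\]
The second term converges, since all other terms do. By \eqref{vdef} and Proposition~\ref{p:defect}, its limit is at most $C\|g'\|_\infty\int|\phi|\,d\E$ in modulus. So this limit equals $\int\phi\,d\sigma_g$ for a measure with $|\sigma_g|\le C_*\|g'\|_\infty\E$.

In the first term, $z^g=g'(P)(y\cdot\nabla P+p_1)$ vanishes on $\{P=0\}$. On $\{P>0\}$, periodicity and $\sum_j\omega(\cdot+j)=1$ give
\[
\int_Zp_1\dv(\omega\uz)=\int_{Y_f}p_1\dv\uz=0,\qquad\int_Z(y\cdot\nabla P)\dv(\omega\uz)=-\nabla P\cdot\int_{Y_f}\uz=K\nabla P\cdot\nabla P .
\]
This proves (iv).

\emph{(v).} The dissipation rate in \eqref{en} equals $\int_\Omega\int_{Y_f}q(\nabla\Ve)$. In the sense of measures,
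\[
\int_{Y_f}q(\nabla\Ve)\,dy\overset*\rightharpoonup\int_{Y_f}q(\nabla\uz)\,dy+\E\ge K\nabla P\cdot\nabla P+\E .
\]
Moreover, $H(\re)\rightharpoonup[H]$ in $L^1(Q_T)$ by \eqref{dens} and equi-integrability. Multiply \eqref{en} by a non-negative function in $C_c(0,T)$, integrate in $\tau$, drop the kinetic energy and let $\e\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:phases}]
Let $g\ge0$ be non-zero and supported in $(p_+-d,p_+)$. In $O$ we have $g(P)=g'(P)=0$ and $b_g(r_1(P))=0$. We also have $b_g(r_i(P))=c\,r_i(P)$ for $i=2,3$, with the same constant $c>0$.

If instead $g$ is supported in $(p_-,p_-+d)$, then $b_g(r_i(P))/r_i(P)$ equals a constant $c'$ for $i=1,2$ and a constant $c''>c'$ for $i=3$. Linear combinations of these two instances of (iv) with (iii) give the three balances. The last statement follows from them and (ii).
\end{proof}

\section{Metastable flows}\label{s:meta}

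\begin{proof}[Proof of Theorem~\ref{t:meta}]
We treat the liquid case and indicate the change for vapour in Step 1. Equation \eqref{pme} is uniformly parabolic on the range of $\tr_0$. By the maximum principle and classical theory \cite{LSU}, it has a global smooth solution $\tr$ with values in that range. Put $\tP=p(\tr)$. Take any limit given by Theorem~\ref{t:main}. Then $E_0=\vartheta\int H(\tr_0)$ and $b^0=\vartheta b(\tr_0)$. We write $|\xi|_K^2=K\xi\cdot\xi$ and $\E_\tau=\E([0,\tau]\times\Omega)$.

\emph{Step 1: a modified relative energy.} For $k>p_-$ let
\[
F_0(s,k)=H(s)-H'(r_3(k))s+k=s\int_{r_3(k)}^s\frac{p(\sigma)-k}{\sigma^2}\,d\sigma .
\]
Let $k\ge P_M$. Then $F_0(s,k)>0$ for $s\ne r_3(k)$, except at $(s,k)=(r_1(P_M),P_M)$, where $F_0=0$. For $k<P_M$ the function $F_0$ takes negative values, and we repair this with an entropy.

Fix $\delta_0>0$ and a non-zero $g\in\G^\circ$ with $g\ge0$ and $\supp g\subset(p_-,P_M-2\delta_0)$. We normalize it so that $\|g'\|_\infty\max\{C_*,2\}=\frac14$. Put
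\[
B(s)=s\int_s^\infty g(p(\sigma))\sigma^{-2}\,d\sigma=cs-b_g(s),\qquad F(s,k)=F_0(s,k)+B(s).
\]
Then $B\ge0$, $B=0$ on $[r_3(P_M-2\delta_0),\infty)$ and $B(r_1(P_M))>0$. In the vapour case one replaces $r_3$ by $r_1$, takes $\supp g\subset(P_M+2\delta_0,p_+)$ and puts $B=b_g$.

On a neighbourhood of $r_3(P_M)$ the function $H$ is uniformly convex. Outside it, $F(s,P_M)$ is bounded below by a positive multiple of $1+s$. Furthermore, $|F(s,k)-F(s,P_M)|\le C|k-P_M|(1+s)$ for $k$ near $P_M$. Hence there is $\delta\in(0,\delta_0)$ such that $F(s,k)>0$ whenever $k\ge P_M-\delta$ and $s\ne r_3(k)$. This fixes $\delta$.

From now on constants may depend on $\tr$. The function $F=F(s,\tP)$ is comparable to $|s-\tr|^2$ near $s=\tr$, and to $1+s^\gamma$ away from it. So for all $s\ge0$ and $\iota>0$,
\begin{equation}\label{coer}
\begin{gathered}
|p(s)-\tP-p'(\tr)(s-\tr)|\le CF,\qquad|p(s)-\tP|\le C(F+F^{1/2}),\\
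|s-\tr|^2\le C_\iota F+\iota|p(s)-\tP|^2 .
\end{gathered}
\end{equation}
Let $\mathcal R_0=\int_\Omega[F_0(\cdot,\tP)]$ and $\mathcal R=\int_\Omega[F(\cdot,\tP)]$. Both belong to $L^\infty(0,T)$. Recall that $p(r_i(P))=P$ where $s_i>0$. The second inequality in \eqref{coer} therefore gives $\|P-\tP\|^2_{L^1}\le C\mathcal R$. By the third one and Poincar\'e's inequality,
\begin{equation}\label{L2}
\int_\Omega\sum_is_i|r_i(P)-\tr|^2\le C_\iota\mathcal R+\iota\int_\Omega|\nabla(P-\tP)|^2_K\qquad\text{for every }\iota>0 .
\end{equation}

\emph{Step 2: the relative energy inequality.} Abbreviate $r_i=r_i(P)$. We test (iii) with $H'(\tr)$, noting that $\nabla_{t,x}H'(\tr)=\tr^{-1}\nabla_{t,x}\tP$. Combining the result with (v) and $\sum_i\U_i=-K\nabla P$, we obtain for almost every $\tau$
\[
\mathcal R_0(\tau)+\E_\tau+\int_0^\tau\!\!\int_\Omega K\nabla P\cdot\nabla(P-\tP)\le-\int_0^\tau\!\!\int_\Omega\sum_i\frac{r_i-\tr}{\tr}\big(s_i\partial_t\tP+\U_i\cdot\nabla\tP\big).
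\]
Put $\tilde\U_i=-K_i\nabla\tP$. Since $\sum_is_i=\vartheta$ and $\sum_iK_i=K$, equation \eqref{pme} reads
\[
\dv(K\nabla\tP)=\frac1{\tr p'(\tr)}\sum_i\big(s_i\partial_t\tP+\tilde\U_i\cdot\nabla\tP\big).
\]
We multiply it by $P-\tP$, integrate and add:
\begin{align*}
\mathcal R_0(\tau)+\E_\tau+\int_0^\tau\!\!\int_\Omega|\nabla(P-\tP)|_K^2\le{}&\int_0^\tau\!\!\int_\Omega\sum_i\frac{P-\tP-p'(\tr)(r_i-\tr)}{\tr p'(\tr)}\big(s_i\partial_t\tP+\tilde\U_i\cdot\nabla\tP\big)\\
&-\int_0^\tau\!\!\int_\Omega\sum_i\frac{r_i-\tr}{\tr}(\U_i-\tilde\U_i)\cdot\nabla\tP .
\end{align*}
As $W$ is bounded, $|K_i|\le Cs_i$. By \eqref{coer}, the first term on the right is at most $C\int_0^\tau\mathcal R$. By (ii),
\[
|\U_i-\tilde\U_i|\le Cs_i|\nabla(P-\tP)|+C(s_ie)^{1/2}.
\]
Young's inequality and \eqref{L2} then bound the second term, and we arrive at
\begin{equation}\label{rel}
\mathcal R_0(\tau)+\frac12\E_\tau+\frac12\int_0^\tau\!\!\int_\Omega|\nabla(P-\tP)|_K^2\le C\int_0^\tau\mathcal R .
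\end{equation}

\emph{Step 3: control of the competing phase.} We have $B(\tr_0)=0$. So (iii) and (iv), tested with functions of time only, give
\[
\int_\Omega[B](\tau)\le\|g'\|_\infty\Big(C_*\E_\tau+\int_0^\tau\!\!\int_\Omega\mathbf 1_{\{P\in\supp g\}}|\nabla P|_K^2\Big).
\]
Where $P\in\supp g$ we have $|P-\tP|\ge\delta_0$. By \eqref{coer}, $[F(\cdot,\tP)]$ is bounded below there by a positive constant. Using $|\nabla P|_K^2\le2|\nabla(P-\tP)|_K^2+C$ and the normalization of $g$, we find
\[
\int_\Omega[B](\tau)\le\frac14\E_\tau+\frac14\int_0^\tau\!\!\int_\Omega|\nabla(P-\tP)|^2_K+C\int_0^\tau\mathcal R .
\]
Adding \eqref{rel} gives $\mathcal R(\tau)+\frac14\E_\tau\le C\int_0^\tau\mathcal R$. By Gronwall's lemma, $\mathcal R=0$ and $\E_\tau=0$ for $\tau<T$.

Thus $s_3=\vartheta$ and $r_3(P)=\tr$. In particular, $\chi_{1,\e}$ and $\chi_{2,\e}$ tend to zero in $L^1$. The asserted convergences follow from Theorem~\ref{t:main}(i) and \eqref{vdef}. The limit does not depend on the subsequence, so the whole family converges.
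\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:noclosure}]
Let $\tr_0$ be smooth and non-constant, with values in $(r_3(P_M-\delta),r_3(P_M))$. For $\rho_{\e,0}=\tr_0$ and $\mathbf m_{\e,0}=0$, Theorem~\ref{t:meta} gives $[\rho]=\vartheta\tr$. The function $\int_\Omega H(\tr)$ has a strictly negative derivative at $t=0$, so $\tr$ is not stationary. For Maxwell's law, on the other hand, the right-hand side of \eqref{pme} vanishes on the range of $\tr$.

Now let $\rho_{\e,0}$ take only the values $r_1(P_M)$ and $r_3(P_M)$, in such proportions that each cell has the same mass as before. The pressure is constant, so $(\rho_{\e,0},0)$ is a stationary weak solution. Both families have $\rho^0=\vartheta\tr_0$, but for the second one $[\rho]=\vartheta\tr_0$ at all times.
\end{proof}

\appendix
\section{Auxiliary results}

\subsection{The Bogovskii operator}

The following properties hold on every bounded Lipschitz domain, see \cite{GHH} and the appendix of \cite{FN}.

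\begin{lemma}\label{l:bog}
There is a linear operator $\B$, defined on mean-free functions on $Z$, with $\dv\B f=f$. It maps $C_c^\infty(Z)$ into $C_c^\infty(Z)^3$, and $L^m(Z)$ boundedly into $W^{1,m}_0(Z)^3$ for $1<m<\infty$. If $\mathbf h\in L^m(Z)^3$ and $\int_Zf\varphi=-\int_Z\mathbf h\cdot\nabla\varphi$ for all $\varphi\in C^1(\overline Z)$, then $\|\B f\|_{L^m}\le C\|\mathbf h\|_{L^m}$. This estimate extends $\B$ to all functionals of that form.
\end{lemma}

\subsection{A convergence result}

The next statement is a special case of \cite[Lemma 5.1]{Lions}. Its hypothesis on spatial translations follows from the assumed bounds by interpolation.

\begin{lemma}\label{l:lions}
Let $f_\e\rightharpoonup f$ in $L^2(0,T;L^\gamma(\Omega))$, with $\partial_tf_\e$ bounded in $L^1(0,T;W^{-1,1}(\Omega))$. Let $h_\e\rightharpoonup h$ in $L^2(0,T;H^1(\Omega))$, with $h_\e$ bounded in $L^\infty(Q_T)$. Then $f_\e h_\e\to fh$ in the sense of distributions.
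\end{lemma}

\subsection{The non-degeneracy condition}

We verify (N) by analytic continuation. Ball and \c{S}eng\"ul \cite{BS} use this method for a related condition.

\begin{lemma}\label{l:rational}
Assume (P) and $p'(0)>0$. If $p$ agrees on $[0,r_3(p_+)]$ with a rational function, then (N) holds.
\end{lemma}

\begin{proof}
Write the rational function as $A_1/A_2$ with coprime polynomials, and let $n$ be its degree. Then $A_1(0)=0\ne A_2(0)$. For all but finitely many complex $k$, the polynomial $A_1-kA_2$ has $n$ simple non-zero roots $\zeta$. By Vieta's formulas,
\[
\sum_\zeta\frac1\zeta=\frac{p'(0)}k-\frac{A_2'(0)}{A_2(0)} .
\]
The monodromy group of $A_1/A_2$ permutes these roots transitively, because the Riemann sphere with finitely many points removed is connected.

Suppose that $\sum_ic_i/r_i(k)=1$ on an interval. We continue this identity analytically along loops and average over the monodromy group. Each $1/r_i$ is then replaced by $n^{-1}\sum_\zeta\zeta^{-1}$, so that
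\[
(c_1+c_2+c_3)\Big(\frac{p'(0)}k-\frac{A_2'(0)}{A_2(0)}\Big)=n
\]
on an interval. This is impossible, since $p'(0)>0$.
\end{proof}

\end{document}
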